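\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{The optimal Poincar\'e inequality for quantum Markov semigroups}
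\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best constant in the noncommutative $p$-Poincar\'e inequality that follows from a spectral gap $\alpha$. For quantum Markov semigroups (QMSs) with GNS detailed balance on $\sigma$-finite von Neumann algebras, it equals $\max\{\sqrt2,p/2\}/\sqrt\alpha$ for every $p>2$. It is $1/\sqrt\alpha$ at $p=2$, and no constant exists for $p<2$. The best previous bound, due to Junge and Wang, was $p/\sqrt{2\alpha}$ for $p\ge3$ and $p/\sqrt\alpha$ for $2<p<3$. We then remove detailed balance. The inequality holds with the same constant for every QMS with a faithful normal invariant state and a KMS spectral gap, if the gradient is symmetrized under time reversal and measured along the modular orbit. Examples show that neither modification can be omitted.
\end{abstract}

\section{Introduction}

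An $L^p$ Poincar\'e inequality bounds the $p$-th moment of a centered function by that of its gradient. The growth of the constant in $p$ governs concentration of measure. For classical diffusions, a spectral gap gives a constant of order $p$; see \cite[Proposition~2.5]{Mi}. Noncommutative inequalities of this kind were obtained by Ben Efraim and Lust-Piquard \cite{BL} for the CAR algebra, and by Junge and Zeng \cite{JZ} under a curvature condition. Huang and Tropp \cite{HT} showed that a spectral gap suffices for matrix-valued functions. Junge and Wang \cite{JW} extended this to quantum Markov semigroups with GNS detailed balance. In this work we determine the optimal constant for every $p$, and we prove a version that needs no detailed balance.

We begin with a von Neumann algebra $\M$ carrying a faithful normal tracial state $\tau$. Let $T_t=e^{-tL}$ be a $\tau$-symmetric QMS, and let $E$ be the conditional expectation onto its fixed-point algebra $\N$. The gradient form is
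\[
 \Gamma(x,x)=\lim_{t\downarrow0}\frac1{2t}\bigl(T_t(x^*x)-T_t(x^*)x-x^*T_t(x)+x^*x\bigr).
\]
We say that $x\in\M$ is \emph{in the domain} if this limit exists weakly in $L^1(\M,\tau)$. When $x,x^*x\in\Dom(L)$, it equals $\frac12(L(x^*)x+x^*L(x)-L(x^*x))$. The semigroup has spectral gap $\alpha>0$ if $\|T_tx-Ex\|_2\le e^{-\alpha t}\|x-Ex\|_2$ for all $x$ and $t$.

\begin{definition}[Tracial $\PI(p,p)$]
The QMS satisfies $\PI(p,p)$ with constant $C$ if $\|x-Ex\|_p\le C\|\Gamma(x,x)^{1/2}\|_p$ for all self-adjoint $x$ in the domain.
\end{definition}

Throughout the paper,
\[
 C_2=1,\qquad C_p=\max\Bigl\{\sqrt2,\frac p2\Bigr\}\quad(2<p<\infty).
\]

\begin{theorem}[Optimal $\PI(p,p)$]\label{main:tracial}
Let $(T_t)$ be a $\tau$-symmetric QMS with spectral gap $\alpha>0$. For $2\le p<\infty$ and every self-adjoint $x$ in the domain,
\[
 \|x-Ex\|_p\le\frac{C_p}{\sqrt\alpha}\,\|\Gamma(x,x)^{1/2}\|_p .
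\]
For each $p\ge2$ the number $C_p$ is best possible, already for reversible Markov chains on finite sets. For $1\le p<2$ no finite number can take its place.
\end{theorem}

Thus the optimal constant jumps at $p=2$, is constant on $(2,2\sqrt2]$, and is linear afterwards.

As in \cite{HT,JW}, we apply the spectral gap to $\varphi(x)=\sgn(x)|x|^{p/2}$. The obstacle is that $E\varphi(x)$ need not vanish when $Ex$ does. Those papers remove this term by symmetrization, which costs a factor $\sqrt2$. We keep the term and show that it is dominated by the deficit in Young's inequality, which is a Bregman divergence. To bound the deficit from below we use the gap again, on the module $x\N$ and, for $p\ge4$, on $\varphi(x)+x\N$.

\paragraph{Beyond the tracial setting: GNS detailed balance.}
Let $\phi$ be a faithful normal state. We work in Haagerup's spaces $L^p(\M)$, with the gradient seminorm $\|a\|_{\Gamma_p}=\|\Gamma_p(a,a)\|_{p/2}^{1/2}$ of \cite{JW}. The definitions are recalled in Section~\ref{sec:prelim}.

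\begin{theorem}\label{main:GNS}
Let $(T_t)$ be a QMS with GNS detailed balance with respect to $\phi$ and spectral gap $\alpha>0$. Let $2\le p<\infty$, and let $a,a^*\in L^p(\M)$ be in the domain of $\Gamma_p$. Then
\[
 \|a-E_pa\|_p\le\frac{C_p}{\sqrt\alpha}
 \left(\frac{\|a\|_{\Gamma_p}^p+\|a^*\|_{\Gamma_p}^p}2\right)^{1/p}.
\]
In particular, $\|a-E_pa\|_p\le C_p\alpha^{-1/2}\|a\|_{\Gamma_p}$ if $a=a^*$.
\end{theorem}

\paragraph{Beyond detailed balance.}
Now assume only that $\phi$ is invariant. Write $\sigma$ for its modular group and $\|\cdot\|_{p,\phi}$ for Kosaki's symmetric norm. Let $L^\dagger$ and $\Gamma^\dagger$ be the generator and gradient form of the KMS-dual semigroup. Call $y\in\M$ \emph{regular} if the modular orbits of $y$ and $y^*y$ lie in $\Dom(L)\cap\Dom(L^\dagger)$ and are bounded in both graph norms. In finite dimensions every element is regular. For regular $y$ and $1\le q\le\infty$, put
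\[
 [y]_q^2=\sup_{s\in\R}\ \frac12\Bigl(\|\Gamma(\sigma_sy,\sigma_sy)\|_{q,\phi}
 +\|\Gamma^\dagger(\sigma_sy,\sigma_sy)\|_{q,\phi}\Bigr).
\]

\begin{theorem}\label{main:general}
Let $(T_t)$ be any QMS with faithful normal invariant state $\phi$ and KMS spectral gap $\alpha>0$. Let $2\le p<\infty$ and $x\in\M_{\rm sa}$.
\begin{enumerate}[(i)]
\item If $x$ is entire for $\sigma$ and $y=\sigma_{-i/(2p)}(x)$ is regular, then
$\|x-Ex\|_{p,\phi}\le C_p\alpha^{-1/2}[y]_{p/2}$.
\item If $x$ is regular, then $\|x-Ex\|_{p,\phi}\le C_p\alpha^{-1/2}[x]_\infty$.
\end{enumerate}
\end{theorem}

Under KMS detailed balance, $\Gamma^\dagger=\Gamma$. Under GNS detailed balance the supremum is also redundant, and (i) is the Kosaki form of the inequality of \cite{JW} with the optimal constant. Without the supremum, (i) and (ii) fail for a KMS-symmetric semigroup on $\mathbb M_3$ (Example~\ref{ex:kms}). Without $\Gamma^\dagger$, (i) fails for classical chains at every $p>2$ (Example~\ref{ex:cycle}). In both cases no larger constant helps. Part (ii) gives sub-exponential concentration (Corollary~\ref{cor:conc}).

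\paragraph{Related work.}
The closest result is that of Junge and Wang \cite{JW}. They prove Theorems~\ref{main:tracial} and~\ref{main:GNS} with $p/\sqrt2$ in place of $C_p$, for $p=2$ and $p\ge3$, and with the sum $\|a\|_{\Gamma_p}+\|a^*\|_{\Gamma_p}$ for non-self-adjoint $a$. They remark that the tracial statement holds with the constant $p$ for $2<p<3$. Gao, Junge, Xu and Zhang \cite{GJXZ} later obtained $\sqrt2\,p$ for all $p\ge2$ through Beckner inequalities. They note that the order $p$ is optimal, and they obtain the order $\sqrt p$ under the stronger assumption of a modified logarithmic Sobolev inequality. Arhancet \cite{Ar} derives Poincar\'e inequalities from a gap together with a reverse Riesz estimate. Centering at the mean is also a source of loss in the classical theory; compare \cite{SW}. We have not found the value $C_p$ in the literature even for finite reversible chains. Wirth \cite{Wi} proved that the KMS gap is at least the GNS gap, so Theorem~\ref{main:general} applies under either assumption.

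\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} fixes the framework. Section~\ref{sec:tracial} proves the inequality of Theorem~\ref{main:tracial}, and Section~\ref{sec:nontracial} proves Theorems~\ref{main:GNS} and~\ref{main:general}. Section~\ref{sec:examples} contains the examples that establish optimality, followed by the concentration inequality. The appendix gives a regularization estimate.

\medskip\noindent\textbf{Notation.}
Inner products are linear in the second variable, and $q'$ is the exponent conjugate to $q$. Left and right multiplication by $x$ on a bimodule are denoted $\sL_x$ and $\sR_x$. For $f\in C^1$ we write $f^{[1]}(s,t)=\int_0^1f'(\theta s+(1-\theta)t)\,d\theta$ for the divided difference.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov maps and $L^p$ spaces}
Let $h\in L^1(\M)$ be the density of the faithful normal state $\phi$, so that $\sigma_s(x)=h^{is}xh^{-is}$. Put
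\[
 \iota_p(x)=h^{\frac1{2p}}xh^{\frac1{2p}},\qquad
 \|x\|_{p,\phi}=\|\iota_p(x)\|_p\le\|x\|,\qquad
 \langle x,y\rangle_\phi=\langle\iota_2(x),\iota_2(y)\rangle,
\]
and $\|x\|_{\infty,\phi}=\|x\|$. A \emph{Markov map} is a normal unital completely positive map $T$ on $\M$ with $\phi\circ T=\phi$. It induces contractions $T_p$ on $L^p(\M)$ with $T_p\iota_p=\iota_pT$ \cite[Theorem~5.1]{HJX}. Its adjoint $T^\dagger$ for the KMS inner product $\langle\cdot,\cdot\rangle_\phi$ is again a Markov map \cite{AC}.

We call $T$ \emph{KMS-symmetric} if $T=T^\dagger$, and \emph{GNS-symmetric} if $\phi(T(x)^*y)=\phi(x^*T(y))$ for all $x,y$. These are the two detailed balance conditions. GNS symmetry is equivalent to KMS symmetry together with $T\sigma_s=\sigma_sT$ for all $s$; see \cite[Section~4.2]{JW}. If $T$ commutes with $\sigma$, then $T_p(xh^{1/p})=T(x)h^{1/p}$.

A QMS with invariant state $\phi$ is a point-weak$^*$ continuous semigroup of Markov maps, and $-L$ is its weak$^*$ generator. Its fixed points form a $\sigma$-invariant von Neumann subalgebra $\N$. The $\phi$-preserving conditional expectation $E$ onto $\N$ is GNS-symmetric and satisfies $ET_t=T_tE=E$; see \cite[Section~3]{Wi}. The QMS has \emph{(KMS) spectral gap} $\alpha$ if $\|T_tx-Ex\|_{2,\phi}\le e^{-\alpha t}\|x-Ex\|_{2,\phi}$ for all $x$ and $t$.

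\subsection{Gaps and gradient forms of a single map}
It is convenient to work with one map at a time, since then no domain question arises.

\begin{definition}
Let $E$ be a $\phi$-preserving conditional expectation onto a subalgebra $\N$. A Markov map $T$ has \emph{gap $\gamma>0$ relative to $E$} if $TE=ET=E$ and
\[
 \gamma\|x-Ex\|_{2,\phi}^2\le\re\langle x,x-Tx\rangle_\phi,\qquad x\in\M .
\]
\end{definition}

If a QMS has spectral gap $\alpha$, then $T_t$ has gap $1-e^{-\alpha t}$. The condition concerns only the operators $T_2$ and $E_2$. Hence, for GNS-symmetric $T$, it may equally be stated with the GNS inner product $\phi(x^*y)$, as in \cite{JW}.

The gradient form of $\Id-T$ is
\[
 \Gamma_T(x,y)=\tfrac12\bigl(T(x^*y)-T(x^*)y-x^*T(y)+x^*y\bigr),\qquad\Gamma_T(x):=\Gamma_T(x,x).
\]
If $T=V^*\pi(\cdot)V$ is a Stinespring dilation, then
\begin{equation}\label{eq:stine}
 2\Gamma_T(x)=|\pi(x)V-Vx|^2\ge0 .
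\end{equation}
For $2\le p<\infty$, define a continuous map from $L^p(\M)$ to $L^{p/2}(\M)$ by
\[
 \Gamma_{T,p}(a)=\tfrac12\bigl(T_{p/2}(a^*a)-T_p(a^*)a-a^*T_p(a)+a^*a\bigr).
\]
For a GNS-symmetric QMS, $\Gamma_p(a,a)$ is the weak limit of $t^{-1}\Gamma_{T_t,p}(a)$ in $L^{p/2}(\M)$ as $t\downarrow0$. Its domain is the set of $a$ for which the limit exists. This includes the case considered in \cite{JW}, where $a$ and $a^*a$ lie in the domains of the generators on $L^p$ and $L^{p/2}$.

\section{Poincar\'e inequality for trace-symmetric QMS}\label{sec:tracial}

We first collect three scalar and trace inequalities. We then apply the gap to three kinds of test elements and combine the results. In this section $E$ is a $\tau$-preserving conditional expectation onto $\N$, $p>2$ unless stated otherwise, and
\[
 q=\frac p2,\qquad r=q-1,\qquad c=C_p^2=\max\{2,q^2\},\qquad\varphi(s)=\sgn(s)|s|^q .
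\]
For $x,y\in\M_{\rm sa}$, the \emph{joint law} of $(x,y)$ is the joint spectral measure of $(\sL_x,\sR_y)$ at $1\in L^2(\M,\tau)$. It integrates $f(s)g(t)$ to $\tau(f(x)g(y))$, and so turns inequalities in two real variables into trace inequalities.

\subsection{Auxiliary lemmas}
The first lemma explains the value of $C_p$. For $q\ge\sqrt2$ and $s,t>0$ it is a case of the comparison of Stolarsky means \cite{Pa}. We give a direct proof.

\begin{lemma}\label{lem:scalar}
For all $s,t\in\R$, \ $\varphi^{[1]}(s,t)^2\le\frac c2\bigl(|s|^{2r}+|t|^{2r}\bigr)$.
\end{lemma}

\begin{proof}
If $st\le0$, then $0\le\varphi^{[1]}(s,t)\le\max\{|s|,|t|\}^r$, and $c\ge2$ suffices. Otherwise, by symmetry and homogeneity, we may take $s=e^{u/2}$ and $t=e^{-u/2}$. By continuity we may take $u\neq0$. The claim becomes
\[
 c\cosh(ru)(\cosh u-1)-(\cosh(qu)-1)\ge0 .
\]
Since $2\cosh(ru)\cosh u=\cosh(qu)+\cosh((1-r)u)$, the left side is $\sum_{k\ge1}b_k(ru)^{2k}/(2k)!$, where
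\[
 b_k=\Bigl(\frac c2-1\Bigr)\Bigl(\frac qr\Bigr)^{2k}+\frac c2\Bigl(\frac{1-r}r\Bigr)^{2k}-c .
\]
The sequence $(b_k)_{k\ge0}$ is convex because $c\ge2$. Also $b_0=-1$ and $b_1=(c-q^2)/r^2\ge0$. Hence $b_k\ge0$ for all $k\ge1$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $1<q\le2$ and $\kappa=\sup_{u\in\R}\sinh^2(ru)/\cosh^2u$. If $x\in\M_{\rm sa}$ and $Ex=0$, then
\[
 \|E\varphi(x)\|_2^2\le\kappa\,\tau\bigl(E(x^2)^q\bigr).
\]
Moreover $\kappa\le r^2$, and $\kappa\le r^2/2$ if $r\le\frac12$.
\end{lemma}

\begin{proof}
A centered two-point random variable $X$ of variance $\lambda^2$ takes the values $\lambda e^u$ and $-\lambda e^{-u}$, for some $u$, with probabilities $e^{\mp u}/(2\cosh u)$. Thus $\mathbb E\varphi(X)=\lambda^q\sinh(ru)/\cosh u$. Every centered law on $\R$ is a mixture of centered laws with at most two atoms \cite[Lemma~14.4]{Ka}, and $t\mapsto t^{q/2}$ is concave. So every bounded centered $X$ satisfies
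\begin{equation}\label{eq:meanscalar}
 |\mathbb E\varphi(X)|\le\sqrt\kappa\,(\mathbb EX^2)^{q/2}.
\end{equation}

Put $m=E\varphi(x)$ and let $(X,Y)$ have the joint law of $(x,m)$. Let $E_0$ be the conditional expectation onto $W^*(m)\subset\N$. When functions of $Y$ are identified with functions of $m$, the variable $\mathbb E[f(X)\mid Y]$ becomes $E_0f(x)$. Since $E_0x=0$ and $E_0\varphi(x)=m$, applying \eqref{eq:meanscalar} to the conditional laws of $X$ gives $m^2\le\kappa E_0(x^2)^q$. Take traces, and use that $E_0=E_0E$ and that $E_0$ is contractive on $L^q$.

For $u\ge0$, convexity gives $\sinh(ru)\le r\sinh u$, so $\kappa\le r^2$. If $r\le\frac12$, then $\sinh(ru)\le2r\sinh(u/2)$, while $\cosh u=1+2\sinh^2(u/2)\ge2\sqrt2\sinh(u/2)$. So $\kappa\le r^2/2$.
\end{proof}

\subsection{Quantitative Klein inequalities}
For $G\in L^q(\M,\tau)_+$ and $B\in\M_+$, consider the Bregman divergence
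\[
 D(G\|B)=\tau\bigl(G^q-B^q-qB^{q-1}(G-B)\bigr).
\]
It is nonnegative by Young's inequality, and we need three lower bounds. For matrices, (i) below follows from the joint convexity studied in \cite{CT,PV}. Part (iii) is related to an inequality of Ricard \cite{Ri}.

\begin{lemma}\label{lem:breg}
Put $H=G-B$.
\begin{enumerate}[(i)]
\item If $1<q<2$, then $D(G\|B)\ge D(EG\|EB)$.
\item If $q\ge2$, then $D(G\|B)\ge r\|HB^{(q-2)/2}\|_2^2$.
\item If $q\ge2$ and $w\in\M_+$, then $\tau(Hw)\le\frac1qD(G\|B)+\frac1{q'}\tau(w^{q'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume that $G$ and $B$ are bounded and invertible.

(i) Let $B_t=B+tH$ and $f(s)=s^r$. Taylor's formula gives
\[
 D(G\|B)=q\int_0^1(1-t)\bigl\langle H,f^{[1]}(\sL_{B_t},\sR_{B_t})H\bigr\rangle\,dt .
\]
The function $f'(s)$ is a positive multiple of $\int_0^\infty\lambda^{r-1}(s+\lambda)^{-1}d\lambda$. Hence $D(G\|B)$ is the integral, against a fixed positive measure in $(t,\theta,\lambda)\in[0,1]^2\times(0,\infty)$, of
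\[
 \bigl\langle H,(\theta\sL_{B_t}+(1-\theta)\sR_{B_t}+\lambda)^{-1}H\bigr\rangle
 =\sup_{z\in\M}\Bigl\{2\re\tau(z^*H)-\tau\bigl(B_t(\theta zz^*+(1-\theta)z^*z)\bigr)-\lambda\|z\|_2^2\Bigr\}.
\]
Restricting the supremum to $z\in\N$ gives the same expression for the pair $(EG,EB)$.

(ii) For scalars $a,b>0$,
\[
 a^q-b^q-qb^{q-1}(a-b)=qr(a-b)^2\int_0^1(1-t)\bigl((1-t)b+ta\bigr)^{q-2}dt\ge r(a-b)^2b^{q-2}.
\]
Integrate against the joint law of $(G,B)$.

(iii) Put $W=B^r$ and $\theta=1/r=q'-1\in(0,1]$. We claim that
\begin{equation}\label{eq:concave}
 \tau\bigl(w[(W+w)^\theta-W^\theta]\bigr)\le\tau(w^{1+\theta}).
\end{equation}
This is an equality if $\theta=1$. If $\theta<1$, then $s^\theta$ is a positive multiple of $\int_0^\infty(\lambda^{-1}-(\lambda+s)^{-1})\lambda^\theta d\lambda$. With $Z=w^{1/2}(\lambda+W)^{-1}w^{1/2}$, the resolvent identity gives
\[
 \tau\bigl(w[(\lambda+W)^{-1}-(\lambda+W+w)^{-1}]\bigr)=\tau\bigl(Z^2(1+Z)^{-1}\bigr).
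\]
We have $Z\le w/\lambda$, and the trace of an increasing function is monotone. So this quantity is at most its value at $W=0$. Integrating in $\lambda$ proves \eqref{eq:concave}.

Now $\frac1qD(G\|B)=\frac1q\tau(G^q)+\frac1{q'}\tau(W^{q'})-\tau(GW)$. Apply Young's inequality to $G$ and $W+w$, and then \eqref{eq:concave} with $tw$ in place of $w$:
\begin{align*}
 \tfrac1qD(G\|B)&\ge\tau(Gw)-\tfrac1{q'}\tau\bigl((W+w)^{q'}-W^{q'}\bigr)
 =\tau(Gw)-\int_0^1\tau\bigl(w(W+tw)^\theta\bigr)dt\\
 &\ge\tau(Gw)-\tau(Bw)-\tfrac1{q'}\tau(w^{q'}).\qedhere
\end{align*}
\end{proof}

\subsection{Three uses of the spectral gap}\label{sec:tests}
Let $T$ be a $\tau$-symmetric Markov map with gap $\gamma$ relative to $E$. We use the standard bimodule of $T$, as in \cite{CS} and \cite[Section~2.3]{GJXZ}. Let $\mathcal H$ be the Hausdorff completion of $\M\odot\M$ for $\langle a\otimes b,a'\otimes b'\rangle=\tau(b^*T(a^*a')b')$, with its commuting left and right actions of $\M$. Put $\zeta=1\otimes1$ and
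\[
 \delta(y)=(2\gamma)^{-1/2}(y\zeta-\zeta y).
\]
Expanding the inner products gives, for $a,b,y\in\M$,
\begin{equation}\label{eq:marg}
 \gamma\langle\delta(y)a,\delta(y)b\rangle=\tau(a^*\Gamma_T(y)b),\qquad
 \gamma\langle\delta(y),a\delta(y)\rangle=\tau(\Gamma_T(y^*)a).
\end{equation}
The second identity uses the symmetry of $T$. The derivation $\delta$ vanishes on $\N$, because $\Gamma_T$ does. So $\delta$ is an $\N$-bimodule map, and $\Gamma_T(y-Ey)=\Gamma_T(y)$. The gap condition reads
\begin{equation}\label{eq:gap}
 \|y\|_2^2-\|Ey\|_2^2\le\|\delta(y)\|^2 .
\end{equation}
For $x=x^*$, the joint functional calculus of $\sL_x$ and $\sR_x$ gives
\begin{equation}\label{eq:chain}
 \delta(\varphi(x))=(2\gamma)^{-1/2}\bigl(\varphi(\sL_x)-\varphi(\sR_x)\bigr)\zeta=\varphi^{[1]}(\sL_x,\sR_x)\delta(x).
\end{equation}

\begin{proposition}\label{prop:tests}
Let $x\in\M_{\rm sa}$ with $Ex=0$. Put $A=|x|^r$, $m=E\varphi(x)$ and $G=c\gamma^{-1}\Gamma_T(x)$. For all $\ell\in\N_+$,
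\begin{align}
 c\,\tau(x^2\ell^2)&\le\tau(G\ell^2),\label{eq:T1}\\
 \tau(|x|^p)-\|m\|_2^2&\le\tau(GA^2).\label{eq:T2}
\end{align}
If $q\ge2$, then also
\begin{equation}\label{eq:T3}
 \tau(|x|^p)-\|m\|_2^2+2q\,\tau(|x|^{q+1}\ell)+q^2\tau(x^2\ell^2)
 \le\tau\bigl(G(A^2+A\ell+\ell A+3\ell^2)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{eq:T1} is \eqref{eq:gap} for $y=x\ell$. Next, \eqref{eq:chain}, Lemma~\ref{lem:scalar} and \eqref{eq:marg} give
\[
 \|\delta(\varphi(x))\|^2\le\tfrac c2\bigl(\|A\delta(x)\|^2+\|\delta(x)A\|^2\bigr)=\tau(GA^2).
\]
So \eqref{eq:T2} follows from \eqref{eq:gap} for $y=\varphi(x)$.

Let $q\ge2$, so that $c=q^2$, and take $y=\varphi(x)+qx\ell$. Then $Ey=m$, and the left side of \eqref{eq:gap} is the left side of \eqref{eq:T3}. Put $\eta=q\delta(x)$ and $\mathsf D=q^{-1}\varphi^{[1]}(\sL_x,\sR_x)$. Then $\delta(y)=\mathsf D\eta+\eta\ell$, and
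\begin{align*}
 \|\delta(y)\|^2
 &=\|\mathsf D\eta\|^2+2\re\langle(\mathsf D-\sR_A)\eta,\eta\ell\rangle+2\re\langle\eta A,\eta\ell\rangle+\|\eta\ell\|^2\\
 &\le\|\mathsf D\eta\|^2+\tfrac12\|(\mathsf D-\sR_A)\eta\|^2+2\re\langle\eta A,\eta\ell\rangle+3\|\eta\ell\|^2 .
\end{align*}
For $s,t\in\R$ write $a=|s|^r$, $b=|t|^r$ and $d=q^{-1}\varphi^{[1]}(s,t)$. Since $|\cdot|^r$ is convex, $0\le d\le(a+b)/2$. On this interval
\[
 d^2+\tfrac12(d-b)^2\le\tfrac12(a^2+b^2),
\]
because the left side is convex in $d$ and the inequality holds at both endpoints. Hence
\[
 \|\mathsf D\eta\|^2+\tfrac12\|(\mathsf D-\sR_A)\eta\|^2\le\tfrac12\bigl(\|A\eta\|^2+\|\eta A\|^2\bigr).
\]
Now \eqref{eq:marg} gives \eqref{eq:T3}.
\end{proof}

\subsection{Proof of trace-symmetric $\PI(p,p)$}
The map $T$ plays no further role in the next step.

\begin{proposition}\label{prop:core}
Let $x$, $A$, $m$ be as in Proposition~\ref{prop:tests}. Let $G\in L^q(\M,\tau)_+$ be any element satisfying \eqref{eq:T1}, \eqref{eq:T2} and, if $q\ge2$, \eqref{eq:T3}, for all $\ell\in\N_+$. Then $\tau(|x|^p)\le\tau(G^q)$.
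\end{proposition}

\begin{proof}
Put $H=G-x^2$ and $\Delta=\frac1qD(G\|x^2)$. Then $\tau(G^q)-\tau(|x|^p)=q(\Delta+\tau(HA^2))$, so we must show that
\begin{equation}\label{eq:goal}
 \Delta+\tau(HA^2)\ge0 .
\end{equation}

\emph{Case $1<q<2$.} By \eqref{eq:T2} it suffices to prove $\Delta\ge\|m\|_2^2$. Put $v=E(x^2)$. By \eqref{eq:T1}, $EG\ge cv$. Therefore Lemma~\ref{lem:breg}(i) gives
\[
 q\Delta\ge D(EG\|v)=D(EG\|cv)+q(c^r-1)\tau\bigl(v^r(EG-cv)\bigr)+D(cv\|v)\ge D(cv\|v).
\]
Moreover $D(cv\|v)=qrI\,\tau(v^q)$, where
\[
 I=\int_1^c(c-s)s^{r-1}ds\ge\tfrac12(c-1)^2c^{r-1}.
\]
By Lemma~\ref{lem:mean} it remains to check that $rI\ge\kappa$. If $r\le\frac12$, then $I\ge(c-1)^2/(2c)\ge\frac14$, so $rI\ge r^2/2\ge\kappa$. If $r\ge\frac12$, then $c=q^2$ and $I\ge r^2(q+1)^2/(2q)\ge2r^2\ge r$, so $rI\ge r^2\ge\kappa$.

\emph{Case $q\ge2$.} Put
\[
 n=|m|^{1/q'}\in\N_+,\qquad P=\tau(x^2n^2),\qquad Q=\tau(|x|^{q+1}n).
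\]
For $s,t\ge0$ we have $s^qt^{q'}=(s^2t^2)^{1/r}(s^{q+1}t)^{1-1/r}$. The arithmetic--geometric mean inequality, integrated against the joint law of $(x,m)$, gives
\begin{equation}\label{eq:amgm}
 \|m\|_2^2=\tau(\varphi(x)m)\le\frac1rP+\frac{r-1}rQ\le P+\frac r4Q .
\end{equation}
Take $\ell=n/4$ in \eqref{eq:T3} and substitute $G=x^2+H$. This yields
\[
 \tau(HA^2)\ge-\|m\|_2^2+\frac r2Q+\frac{q^2-3}{16}P-\frac12\re\tau(HAn)-\frac3{16}\tau(Hn^2).
\]
By \eqref{eq:T1}, $\frac{13}{16}\tau(Hn^2)\ge\frac{13}{16}(q^2-1)P$. Hence
\begin{equation}\label{eq:mid}
 \tau(HA^2)\ge-\|m\|_2^2+\frac r2Q+\frac{7q^2-8}8P-\frac12\re\tau(HAn)-\tau(Hn^2).
\end{equation}
We absorb the last two terms into $\Delta$. Lemma~\ref{lem:breg}(ii) gives $\|H|x|^{q-2}\|_2^2\le q'\Delta\le2\Delta$. By the Cauchy--Schwarz inequality,
\[
 \tfrac12|\tau(HAn)|\le\tfrac12\bigl\|H|x|^{q-2}\bigr\|_2\,\bigl\||x|n\bigr\|_2\le\tfrac12\sqrt{2\Delta P}\le\tfrac12\Delta+\tfrac14P .
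\]
Since $2^{q'}\le2q'$ for $1\le q'\le2$, Lemma~\ref{lem:breg}(iii) with $w=2n^2$ gives
\[
 \tau(Hn^2)\le\tfrac12\Delta+\frac{2^{q'}}{2q'}\|m\|_2^2\le\tfrac12\Delta+\|m\|_2^2 .
\]
Inserting these two bounds in \eqref{eq:mid}, we obtain
\[
 \Delta+\tau(HA^2)\ge-2\|m\|_2^2+\frac r2Q+\frac{7q^2-10}8P .
\]
The coefficient of $P$ exceeds $2$, so \eqref{eq:amgm} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tracial}]
For $p=2$ the inequality is the spectral gap. Let $p>2$. We may assume $Ex=0$ and $\Gamma(x,x)\in L^q$. By Proposition~\ref{prop:tests}, the elements $G_t=c(1-e^{-\alpha t})^{-1}\Gamma_{T_t}(x)$ satisfy the hypotheses of Proposition~\ref{prop:core}. These hypotheses are linear inequalities in $G$, with bounded coefficients that do not depend on $t$. They therefore pass to the weak $L^1$ limit $G=c\alpha^{-1}\Gamma(x,x)$, and Proposition~\ref{prop:core} gives $\|x\|_p^2\le c\alpha^{-1}\|\Gamma(x,x)\|_q$. The optimality statements are proved in Section~\ref{sec:sharp}.
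\end{proof}

\begin{corollary}[Non-self-adjoint elements]\label{cor:onestep}
Let $T$ be a $\tau$-symmetric Markov map with gap $\gamma$ relative to $E$. For $2\le p<\infty$ and $x\in\M$,
\[
 \|x-Ex\|_p^p\le\frac{C_p^p}{2\gamma^q}\Bigl(\|\Gamma_T(x)\|_q^q+\|\Gamma_T(x^*)\|_q^q\Bigr).
\]
\end{corollary}

\begin{proof}
For $x=x^*$ this is the gap if $p=2$, and it follows from Propositions~\ref{prop:tests} and~\ref{prop:core} if $p>2$. In general, apply the self-adjoint case to $\Id\otimes T$ on $\mathbb M_2\otimes\M$, which has gap $\gamma$ relative to $\Id\otimes E$. The element $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$ has gradient form $\operatorname{diag}(\Gamma_T(x^*),\Gamma_T(x))$.
\end{proof}

\section{Poincar\'e inequality for non-tracial QMS}\label{sec:nontracial}

We pass from traces to GNS-symmetric maps by Haagerup's reduction, following the strategy of \cite{GJLL,JW}. We then reach general maps by averaging. Here $2\le p<\infty$ and $q=p/2$.

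\subsection{Haagerup's reduction}
Let $\mathbb D$ be the discrete group of dyadic rationals. Let $\wh\M=\M\rtimes_\sigma\mathbb D$, with canonical unitaries $\lambda(g)$ and dual state $\wh\phi$. We use the following facts from \cite[Theorems~2.1, 3.1 and~4.1]{HJX} and their proofs; see also \cite[Section~4.2]{GJLL}.
\begin{enumerate}[(H1)]
\item There are increasing subalgebras $\M_k\subset\wh\M$ with $\wh\phi$-preserving conditional expectations $\cE_k$, and $(\cE_k)_pa\to a$ in norm for every $a\in L^p(\wh\M)$.
\item On $\M_k$ we have $\wh\phi=\tau_k(d_k\,\cdot)$. Here $\tau_k$ is a faithful normal tracial state, and $d_k\in\M_k\cap\lambda(\mathbb D)''$ is positive and invertible.
\item A Markov map $T$ commuting with $\sigma$ extends to a Markov map $\wh T$ on $\wh\M$, with $\wh T(\lambda(g)x)=\lambda(g)T(x)$. The extension is a $\lambda(\mathbb D)''$-bimodule map and commutes with every $\cE_k$.
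\end{enumerate}
We regard $L^p(\M)$ and $L^p(\M_k)\cong L^p(\M_k,\tau_k)$ as subspaces of $L^p(\wh\M)$. These identifications respect norms, products and adjoints. On $\M_k$ they turn $\iota_p(x)$ into $d_k^{1/(2p)}xd_k^{1/(2p)}$.

\begin{proposition}\label{prop:GNS}
Let $T$ be a GNS-symmetric Markov map with gap $\gamma$ relative to $E$. For $a\in L^p(\M)$ and $x\in\M_{\rm sa}$,
\begin{align}
 \|a-E_pa\|_p^p&\le\frac{C_p^p}{2\gamma^q}\Bigl(\|\Gamma_{T,p}(a)\|_q^q+\|\Gamma_{T,p}(a^*)\|_q^q\Bigr),\label{eq:GNS1}\\
 \|\Gamma_{T,p}(\iota_p(x))\|_q&\le\|\Gamma_T(x)\|_\infty .\label{eq:GNS2}
\end{align}
\end{proposition}

\begin{proof}
For a finite sum $y=\sum_g\lambda(g)y_g$ we have $\wh\phi(y^*y)=\sum_g\phi(y_g^*y_g)$. So on the GNS space, $\wh T$ and $\wh E$ are direct sums of copies of $T$ and $E$. Thus $\wh T$ is GNS-symmetric with gap $\gamma$ relative to the conditional expectation $\wh E$.

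Both maps leave $\M_k$ invariant and commute with multiplication by powers of $d_k$. For $y,z\in\M_k$,
\[
 \tau_k(y^*z)=\wh\phi\bigl((yd_k^{-1/2})^*zd_k^{-1/2}\bigr).
\]
Hence the restrictions of $\wh T$ and $\wh E$ to $\M_k$ are $\tau_k$-symmetric, and the gap is still $\gamma$. By bimodularity, $\wh T_p$, $\wh T_q$ and $\wh E_p$ act on the spaces over $(\M_k,\tau_k)$ as the usual extensions of these restrictions. Corollary~\ref{cor:onestep} therefore proves \eqref{eq:GNS1}, for $\wh T$, on a dense subset of each $L^p(\M_k)$. Both sides are continuous in $a$. By (H1) the inequality holds on $L^p(\wh\M)$, and in particular on $L^p(\M)$.

For \eqref{eq:GNS2}, put $x_k=\cE_kx$, $g_k=\Gamma_{\wh T}(x_k)$ and $e=d_k^{1/(2p)}$. By (H3), $\cE_k\Gamma_{\wh T}(x,x_k)=g_k$. Thus
\[
 \cE_k\Gamma_T(x)-g_k=\cE_k\Gamma_{\wh T}(x-x_k)\ge0,
\]
and so $\|g_k\|_\infty\le\|\Gamma_T(x)\|_\infty$. Use the derivation of Section~\ref{sec:tests} on $(\M_k,\tau_k)$. As $\wh Ee=e$, we have $\delta(ex_ke)=e\delta(x_k)e$. Given $b\in\M_k$, let $z=|(eb)^*|$. Apply H\"older's inequality to the joint spectral measure of $(\sL_e,\sR_z)$ at $\delta(x_k)$. By \eqref{eq:marg},
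\begin{align*}
 \tau_k\bigl(b^*\Gamma_{\wh T}(ex_ke)b\bigr)=\gamma\|e\delta(x_k)z\|^2
 &\le\tau_k(g_ke^{2p})^{1/p}\,\tau_k(g_kz^{2p'})^{1/p'}\\
 &\le\|g_k\|_\infty\|eb\|_{2p'}^2\le\|g_k\|_\infty\|b\|_{2q'}^2 ,
\end{align*}
since $\|e\|_{2p}=1$ and $\frac1{2p'}=\frac1{2p}+\frac1{2q'}$. By duality, $\|\Gamma_{\wh T,p}(\iota_p(x_k))\|_q\le\|\Gamma_T(x)\|_\infty$. Finally, $\iota_p(x_k)\to\iota_p(x)$ by (H1).
\end{proof}

\subsection{Proof of the $L^p$ version of $\PI(p,p)$}

\begin{proof}[Proof of Theorem~\ref{main:GNS}]
Fix $\varepsilon>0$. By Mazur's theorem, there are finitely many $t_j\in(0,\varepsilon)$ and convex weights $w_j$ such that
\[
 \Bigl\|\sum_j\frac{w_j}{t_j}\Gamma_{T_{t_j},p}(b)-\Gamma_p(b,b)\Bigr\|_q<\varepsilon
 \qquad\text{for }b=a\text{ and }b=a^*.
\]
Put $\Lambda=\sum_jw_j/t_j$ and $T=\Lambda^{-1}\sum_j(w_j/t_j)T_{t_j}$. The sum above equals $\Lambda\Gamma_{T,p}(b)$. The Markov map $T$ is GNS-symmetric and has a gap $\gamma$ with $\Lambda\gamma\ge(1-e^{-\alpha\varepsilon})/\varepsilon$. Apply \eqref{eq:GNS1} and let $\varepsilon\to0$.
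\end{proof}

\subsection{Removing detailed balance}
Averaging a generator over a Hamiltonian flow goes back to Davies \cite{Da}; see \cite{CPS} for a recent use of modular averaging in gap estimates. What matters here is that averaging preserves the gap and acts linearly on the gradient form.

\begin{proof}[Proof of Theorem~\ref{main:general}]
Fix $t>0$. The Markov map $R=\frac12(T_t+T_t^\dagger)$ is KMS-symmetric and has gap $\gamma=1-e^{-\alpha t}$ relative to $E$. Choose a translation-invariant mean $\mathfrak m$ on the bounded continuous functions on $\R$. Define $S:\M\to\M$ by
\[
 \omega(Sz)=\mathfrak m\bigl(s\mapsto\omega(\sigma_{-s}R\sigma_sz)\bigr),\qquad\omega\in\M_* .
\]
Then $S$ is unital, completely positive and $\phi$-preserving, and it commutes with $\sigma$. It is normal: if $z_i\uparrow z$, then $Sz-\sup_iSz_i$ is positive and annihilated by $\phi$. Each $\sigma_s$ preserves $\langle\cdot,\cdot\rangle_\phi$ and commutes with $E$, and the functionals $\langle z,\cdot\rangle_\phi$ are normal. So $S$ is KMS-symmetric with gap $\gamma$ relative to $E$. Since it commutes with $\sigma$, it is GNS-symmetric.

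Let $z$ be regular and $\nu\in\{q,\infty\}$. The element $\Gamma_S(z)$ is the weak$^*$ mean of $\sigma_{-s}\Gamma_R(\sigma_sz)$. The norm $\|\cdot\|_{\nu,\phi}$ is $\sigma$-invariant and is a supremum of moduli of normal functionals. Therefore
\begin{equation}\label{eq:avg}
 \|\Gamma_S(z)\|_{\nu,\phi}\le\sup_s\|\Gamma_R(\sigma_sz)\|_{\nu,\phi}\le t\,[z]_\nu^2+O(t^{3/2}).
\end{equation}
The last step is Lemma~\ref{lem:reg} for $(T_t)$ and $(T_t^\dagger)$. The error is uniform in $s$ because $z$ is regular.

Let $a=\iota_p(x)=a^*$. By \eqref{eq:GNS1},
\[
 (1-e^{-\alpha t})\|x-Ex\|_{p,\phi}^2\le C_p^2\|\Gamma_{S,p}(a)\|_q .
\]
In case (i) we have $a=yh^{1/p}$, $S_pa=S(y)h^{1/p}$ and $a^*a=\iota_q(y^*y)$. Hence $\Gamma_{S,p}(a)=\iota_q(\Gamma_S(y))$, and we use \eqref{eq:avg} with $z=y$ and $\nu=q$. In case (ii) we use \eqref{eq:GNS2}, and then \eqref{eq:avg} with $z=x$ and $\nu=\infty$. In both cases, divide by $t$ and let $t\downarrow0$.
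\end{proof}

\section{Examples and Applications}\label{sec:examples}

\subsection{Optimality of the constant}\label{sec:sharp}
At $p=2$ an eigenfunction gives equality. The following three reversible chains complete the proof of Theorem~\ref{main:tracial}.

\begin{example}[Two points: the constant $\sqrt2$]
Let $L=\Id-E$ on two points of masses $\varepsilon$ and $1-\varepsilon$, so that $\alpha=1$. Let $f$ take the values $1-\varepsilon$ and $-\varepsilon$ there. Then $Ef=0$ and $\Gamma(f,f)=\frac12(f^2+\|f\|_2^2)$. Hence
\[
 \|\Gamma(f,f)\|_{p/2}\le\tfrac12\bigl(\|f\|_p^2+\|f\|_2^2\bigr).
\]
For $p>2$ we have $\|f\|_2/\|f\|_p\to0$ as $\varepsilon\to0$. So the best constant is at least $\sqrt2$.
\end{example}

\begin{example}[Birth--death process: the constant $p/2$]
This is, up to scaling, the diagonal part of the example in \cite[Section~5.2]{JW}. On $\{1,\dots,n\}$ with $\mu(j)\propto e^{-\beta j}$, $\beta>0$, let
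\[
 Lf(j)=e^{-\beta}\bigl(f(j)-f(j+1)\bigr)+\bigl(f(j)-f(j-1)\bigr),
\]
where $f(0):=f(1)$ and $f(n+1):=f(n)$. Suppose $Lf=\lambda f$ with $f$ nonconstant. The numbers $u_j=e^{-\beta j/2}(f(j+1)-f(j))$ satisfy $u_0=u_n=0$ and
\[
 \lambda u_j=(1+e^{-\beta})u_j-e^{-\beta/2}(u_{j-1}+u_{j+1}),\qquad0<j<n .
\]
Choosing $j$ with $|u_j|$ maximal shows that $\alpha\ge(1-e^{-\beta/2})^2$.

Now take $f(j)=e^{\beta j/p}$. Then $\Gamma(f,f)\le(e^{\beta/p}-1)^2f^2$. As $n\to\infty$, $\|f\|_p\to\infty$ while $\mu(f)$ stays bounded. So the best constant is at least $(1-e^{-\beta/2})/(e^{\beta/p}-1)$. This tends to $p/2$ as $\beta\to0$.
\end{example}

\begin{example}[Failure for $p<2$]
Take a path with four vertices of masses $\frac{1-\varepsilon}2,\frac\varepsilon2,\frac\varepsilon2,\frac{1-\varepsilon}2$. Let $Lf(i)=\mu(i)^{-1}\sum_{j\sim i}(f(i)-f(j))$. For real $f$, the Dirichlet form is at least $\frac13(\max f-\min f)^2$ and the variance is at most $\frac14(\max f-\min f)^2$. So $\alpha\ge1$. The centered function $f=(-1,-1,1,1)$ has $\|f\|_p=1$, whereas $\|\Gamma(f,f)^{1/2}\|_p=2\varepsilon^{1/p-1/2}\to0$ as $\varepsilon\to0$.
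\end{example}

\subsection{The gradient without GNS detailed balance}

\begin{example}[The modular orbit is needed]\label{ex:kms}
Let $\phi=\operatorname{Tr}(\rho\,\cdot)$ on $\mathbb M_3$, where $\rho$ is diagonal with distinct positive entries. Let $e=(1,1,1)^{\mathsf T}$ and $J=\rho^{1/2}ee^*$. Let $Y=Y^*$ solve $\rho^{1/2}Y+Y\rho^{1/2}=J^*J$, and put $K=\rho^{1/2}Y$. Since $K+K^*=J^*J$, the map
\[
 L(x)=K^*x+xK-J^*xJ
\]
is a Lindbladian, with $\Gamma(y,y)=\frac12|Jy-yJ|^2$. It is KMS-symmetric because $J\rho^{1/2}=\rho^{1/2}J^*$ and $K\rho^{1/2}=\rho^{1/2}K^*$.

The form $\Gamma$ vanishes on the $\sigma$-invariant algebra $\N$. So each $n\in\N$ commutes with every $\sigma_s(J)$, and every $\rho^{1/2+is}e$ is an eigenvector of $n$. By continuity the eigenvalue does not depend on $s$. These vectors span $\mathbb C^3$, so $\N=\mathbb C1$. As $L$ is KMS-symmetric and the dimension is finite, $\alpha>0$.

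Given $\theta\in\R$, let $x$ be a rank-one projection annihilating $\rho^\theta e$ and $\rho^{1/2-\theta}e$. Then $y=\rho^\theta x\rho^{-\theta}$ satisfies $Jy=yJ=0$. Thus $\Gamma(y,y)=0$, although $x\ne Ex$. The choices $\theta=1/(2p)$ and $\theta=0$ show that both parts of Theorem~\ref{main:general} fail if the supremum is replaced by its term $s=0$.
\end{example}

\begin{example}[The dual gradient is needed]\label{ex:cycle}
Let $n\ge3$ and consider the cycle $\{0,\dots,n\}$, with indices modulo $n+1$. Put $\mu(n)=1/n$ and $\mu(j)=n^{-3}$ for $0<j<n$. The remaining mass, which is at least $\frac12$, sits at $0$. The generator
\[
 Lf(j)=\frac{f(j)-f(j-1)}{n\mu(j)}
\]
preserves $\mu$. With $\Sigma=\sum_j|f(j)-f(j-1)|^2$, we have
\[
 \re\langle f,Lf\rangle_\mu=\frac\Sigma{2n},\qquad
 \|f-\mu(f)\|_2^2\le\sum_j\mu(j)|f(j)-f(0)|^2\le\frac{2\Sigma}n .
\]
So $\alpha\ge\frac14$. For $f(j)=j/n$, the function $\Gamma(f,f)$ equals $\frac12$ for $0<j<n$ and is at most $1/n$ elsewhere. Hence $\|\Gamma(f,f)^{1/2}\|_p^p\le n^{-2}+n^{-p/2}$, while $\|f-\mu(f)\|_p^p\ge2^{-p}/n$. For $p>2$, no inequality involving only $\Gamma$ and $\alpha$ holds uniformly in $n$.
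\end{example}

\subsection{Sub-exponential concentration inequalities}
As in \cite{GJLL,JW}, we write $\mathbb P_\phi(|x|>t)\le\varepsilon$ if some projection $e$ satisfies $\|exe\|\le t$ and $\phi(1-e)\le\varepsilon$.

\begin{corollary}\label{cor:conc}
In the setting of Theorem~\ref{main:general}, let $x=x^*$ be regular with $[x]_\infty\le1$. Then
\[
 \mathbb P_\phi(|x-Ex|>t)\le2\exp\Bigl(-\frac{\sqrt\alpha\,t}{2\mathrm e}\Bigr),\qquad t\ge\frac{4\sqrt2\,\mathrm e}{\sqrt\alpha}.
\]
\end{corollary}

\begin{proof}
By \cite[Lemma~5.14]{GJLL}, $\mathbb P_\phi(|z|>t)\le2(4\|z\|_{p,\phi}/t)^p$ for $1<p<\infty$. Take $z=x-Ex$ and $p=\sqrt\alpha\,t/(2\mathrm e)\ge2\sqrt2$, and apply Theorem~\ref{main:general}(ii).
\end{proof}

The corresponding estimate in \cite{JW} assumes GNS detailed balance and has $8\sqrt2\,\mathrm e$ in place of $2\mathrm e$.

\appendix
\section{Regularized gradient forms}

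\begin{lemma}\label{lem:reg}
Let $(T_t)$ be a QMS with invariant state $\phi$. Suppose that $y,y^*y\in\Dom(L)$ and that $\|y\|$, $\|Ly\|$ and $\|L(y^*y)\|$ are at most $K$. Then, for $1\le\nu\le\infty$ and $t>0$,
\[
 \|\Gamma_{T_t}(y)\|_{\nu,\phi}\le t\,\|\Gamma(y,y)\|_{\nu,\phi}+K(K+2K^2)^{1/2}\,t^{3/2}.
\]
\end{lemma}

\begin{proof}
Put $z=Ly$ and $\varepsilon_u=T_u(z^*y)-T_u(z^*)y$. With weak$^*$ integrals,
\[
 2\Gamma_{T_t}(y)=\int_0^t\bigl(T_u(z^*)y+y^*T_u(z)-T_uL(y^*y)\bigr)du
 =\int_0^t\bigl(2T_u\Gamma(y,y)-\varepsilon_u-\varepsilon_u^*\bigr)du .
\]
The first formula gives $\|2\Gamma_{T_u}(y)\|\le u(K+2K^2)$. In a Stinespring dilation of $T_u$ we have $\varepsilon_u=V^*\pi(z^*)(\pi(y)V-Vy)$. By \eqref{eq:stine}, $\|\varepsilon_u\|\le K(K+2K^2)^{1/2}u^{1/2}$. Insert this in the second formula, and use that $T_u$ is contractive for $\|\cdot\|_{\nu,\phi}$.
\end{proof}

\end{document}
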